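\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Hexagonal Tiling of the Plane\\ without the Three Tile Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Zhu, Wang and Yan proved that a hexagon that tiles the plane with at least three tiles at every vertex belongs to one of the three types of Reinhardt. We allow vertices where only two tiles meet, and prove that exactly eleven types of hexagons, convex or not, tile the plane edge-to-edge. All of them tile periodically, and one type contains hexagons with no isohedral tiling. Unless the hexagon has exactly one reflex angle, the list is complete without any assumption on the tiling.
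\end{abstract}

\section{Introduction}

The convex polygons that tile the plane are now known. Besides triangles and quadrilaterals, there are the three types of hexagons of Reinhardt \cite{reinhardt}, and fifteen types of pentagons, whose list was shown to be complete by Rao \cite{rao}. The edge-to-edge case for convex pentagons had been settled earlier by Bagina \cite{bagina} and Sugimoto (see \cite{sugimoto}). Much less is known without convexity. A polygon with thirteen sides may even tile the plane without tiling it periodically \cite{smkg}.

For hexagons, the arguments of Reinhardt and of Bollob\'as \cite{bollobas} leave many cases untreated. A complete proof, assisted by computer, was given by Zhu, Wang and Yan \cite{zwy}. They replaced convexity by the {\em three tile assumption}, that at least three tiles meet at every vertex. The same assumption appears in the subsequent work on hyperbolic surfaces \cite{lwwy}. It excludes the most natural way for non-convex tiles to fit together, in which a reflex corner of one tile is filled by a single corner of another.

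Many tilings with such vertices are known. The isohedral ones, in which the symmetry group is transitive on the tiles, can be read from the lists of Heesch and Kienzle \cite{hk} and of Gr\"unbaum and Shephard \cite{gs}. Scherphuis \cite{jaap} has generated isohedral and 2-isohedral tilings by non-convex polygons, including hexagons, by computer. These works assume symmetry from the start, and so cannot show that a list of tiles is complete. In this paper we obtain the complete list for edge-to-edge tilings.

A hexagon is a simple polygon with six straight sides and no angle equal to $\pi$. Reflected copies are allowed in a tiling. As in \cite{zwy}, the corners are $i\in{\mathbb Z}_6$, the angle at $i$ is $[i]$, and the side from $i$ to $i+1$ is $\bar{i}$, of length $|\bar{i}|$. A hexagon belongs to a type if it satisfies the conditions after rotating or flipping the labels. The {\em Reinhardt hexagons} are the following.
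\begin{itemize}
\item $H_1$: $[0]+[1]+[2]=2\pi$, $|\bar2|=|\bar5|$.
\item $H_2$: $[0]+[1]+[3]=2\pi$, $|\bar1|=|\bar3|$, $|\bar2|=|\bar5|$.
\item $H_3$: $[0]=[2]=[4]=\frac23\pi$, $|\bar5|=|\bar0|$, $|\bar1|=|\bar2|$, $|\bar3|=|\bar4|$.
\end{itemize}
For $H_3$ we follow the picture in \cite{zwy}, where the equal sides meet at the angles $\frac23\pi$.

A {\em vertex} of a tiling is a point that is a corner of some tile. It is a {\em half vertex} if it lies in the interior of a side of another tile, and a {\em full vertex} otherwise. The tiling is {\em edge-to-edge} if it has no half vertices. It {\em has large edge-to-edge parts} if there are arbitrarily large disks without half vertices. We use the following result, which is contained in Lemma 1 and the Main Theorem of \cite{zwy}.

\begin{theorem*}[Zhu, Wang, Yan]
If a tiling of the plane by congruent hexagons satisfies the three tile assumption, then it has large edge-to-edge parts, and the hexagon is $H_1$, $H_2$ or $H_3$.
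\end{theorem*}

We need eight more types, all of them non-convex. The first three are the following.
\begin{itemize}
\item $N_1$: $[0]+[1]=2\pi$, $|\bar5|=|\bar1|$.
\item $N_2$: $[0]+[2]=2\pi$, $|\bar5|=|\bar1|$, $|\bar0|=|\bar2|$.
\item $N_3$: $[0]+[3]=2\pi$, $|\bar5|=|\bar2|$, $|\bar0|=|\bar3|$.
\end{itemize}
The other five satisfy
\begin{equation}\label{rot}
[0]+[2]=2\pi,\quad |\bar0|=|\bar1|,\quad |\bar5|=|\bar2|,
\end{equation}
together with the following conditions.
\begin{itemize}
\item $N_4$: $[1]=\frac23\pi$, $[4]=\frac13\pi$.
\item $N_5$: $[1]=[4]=\frac12\pi$.
\item $N_6$: $[1]=[4]=\frac23\pi$, $|\bar3|=|\bar4|$.
\item $N_7$: $[1]=\frac13\pi$, $[4]=\frac23\pi$, $|\bar3|=|\bar4|$.
\item $N_8$: $[1]=[5]=\frac13\pi$, $[4]=[2]$, $|\bar3|=|\bar0|$, $|\bar4|=|\bar5|$.
\end{itemize}

\medskip

\noindent{\bf Main Theorem.} The following are equivalent for a hexagon.
\begin{enumerate}
\item It has a tiling of the plane with large edge-to-edge parts.
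\item It has a periodic edge-to-edge tiling of the plane, with at most two orbits of tiles under the symmetry group.
\item It belongs to one of the eleven types $H_1,H_2,H_3,N_1,\dots,N_8$.
\end{enumerate}

\medskip

The first condition is strictly weaker than the three tile assumption. For most shapes of hexagons it can be dropped as well.

\begin{theorem}\label{free}
Suppose a hexagon does not have exactly one reflex angle, or is equilateral. Then it tiles the plane if and only if it belongs to one of the eleven types. Moreover, an equilateral hexagon tiles the plane if and only if two or three of its six angles add up to $2\pi$.
\end{theorem}

The first ten types have isohedral tilings. The last type is an equilateral triangle with its three sides replaced by congruent broken lines, as in Figure \ref{N8}, and it behaves differently.

\begin{theorem}\label{aniso}
A hexagon of type $N_8$ with $|\bar0|\ne|\bar5|$ and $[2]/\pi$ irrational has no isohedral tiling, edge-to-edge or not.
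\end{theorem}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.8]
\def\hx{(0,0) -- ++(0:1) -- ++(120:1) -- ++(160:0.6) -- ++(240:1) -- ++(280:0.6) -- cycle}
\begin{scope}[scale=2.2,yshift=-0.25cm]
\draw \hx;
\node at (-0.03,0.12) {\footnotesize 0};
\node at (0.82,0.1) {\footnotesize 1};
\node at (0.43,0.76) {\footnotesize 2};
\node at (-0.03,0.93) {\footnotesize 3};
\node at (-0.45,0.19) {\footnotesize 4};
\node at (-0.39,-0.21) {\footnotesize 5};
\end{scope}
\begin{scope}[xshift=7.5cm]
\clip (-3.8,-2) rectangle (3.8,2.4);
\foreach \m in {-4,...,4}
\foreach \n in {-2,...,2}
\foreach \p in {0,180}
{
\begin{scope}[shift={(1.0638*\m+1.9192*\n,-1.0712*\m+2.5034*\n)}, rotate around={\p:(0.75,0.433)}]
\draw[fill=gray!40] \hx;
\draw[rotate around={60:(1,0)}] \hx;
\end{scope}
}
\end{scope}
\end{tikzpicture}
\caption{A hexagon of type $N_8$, and its tiling with two orbits.}
\label{N8}
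\end{figure}

We claim no priority for the individual tilings. Those for $N_1,\dots,N_7$ are classical isohedral patterns with bent sides, and the one for $N_8$ may well be among those generated in \cite{jaap}. What is new is that there are no other tiles. We do not classify the hexagons with exactly one reflex angle that tile only in non-edge-to-edge ways.

Section \ref{technical} sets up the counting method and proves two geometrical lemmas. Section \ref{proof} proves the theorems. Apart from one use of the theorem of Zhu, Wang and Yan in the proof of the main theorem, and one in the proof of Theorem \ref{free}, the argument is by hand. Section \ref{comment} discusses the sharpness of the results and the remaining problem.

\section{Technical Preparation}
\label{technical}

Every tile comes with a chosen congruence to the hexagon, which labels its corners. When a corner is named by a letter, the letter also denotes its angle. In an edge-to-edge tiling, the {\em degree} of a vertex is the number of corners there, and we describe a vertex by listing its corners.

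Let $d$ be the diameter of the hexagon, and let $\Delta_R$ be the disk of radius $R$ about the origin. The {\em type} of a vertex is the congruence class of the labelled patch of tiles that meet the open disk of radius $3d$ about the vertex. The idea of the next lemma comes from Rao \cite{rao}.

\begin{lemma}\label{freq}
Suppose a hexagon has a tiling with large edge-to-edge parts. Then it has an edge-to-edge tiling with the following property. Along some sequence of $R\to\infty$, for every vertex type in the tiling, the number of vertices of this type in $\Delta_R$, divided by the number of tiles in $\Delta_R$, has a positive limit.
\end{lemma}

\begin{proof}
The tiles that meet an open disk of given radius are bounded in number. In an edge-to-edge part they are connected through shared sides, and a tile can be attached to a given side in finitely many ways. So there are finitely many such patches up to congruence. In particular, there are finitely many vertex types. Moreover, given edge-to-edge patches that cover larger and larger disks, we may move a central tile of each to a fixed position and take a diagonal subsequence. This gives an edge-to-edge tiling of the plane whose vertex types all occur in the given patches.

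Among the edge-to-edge tilings, choose one whose set of vertex types is minimal under inclusion. If one of its types were missing from arbitrarily large disks, then the construction above would give a tiling with a smaller set. Therefore each type occurs in every disk of some fixed radius, and its ratio is bounded away from $0$ for large $R$. The ratios are bounded above, so they converge along a subsequence.
\end{proof}

We call the limit the {\em frequency} of the type. For a function $f$ of the type, let $\av{f}$ be the sum of its values weighted by the frequencies. If $f$ counts certain configurations at a vertex, then $\av{f}$ is the frequency of these configurations. Only $O(R)$ tiles are near the boundary of $\Delta_R$. So we have the following rules.
\begin{itemize}
\item Each of the six corners has frequency $1$. Since the angle sum of a tile is $4\pi$, the vertices have total frequency $2$. Hence $\av{\deg-3}=0$.
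\item Two kinds of configurations that correspond bijectively, by lying at the two ends of an edge, have the same frequency.
\item If $f\ge0$ and $\av{f}=0$, then $f=0$ at {\em every} vertex.
\end{itemize}
We also use {\em parity}: at any vertex, the number of corners with exactly one side of a given length is even.

\begin{lemma}\label{parity}
In the tiling of Lemma \ref{freq}, suppose $A+B=2\pi$, and $A,B$ are the only corners with exactly one side of length $y$. Then every $A$ and every $B$ lies at a vertex $AB$.
\end{lemma}

\begin{proof}
We may assume $A>\pi$. By parity, a vertex containing $A$ contains another $A$ or a $B$. It cannot contain two reflex corners, so it is $AB$. Thus $AB$ has frequency $1$, and the corners $B$ elsewhere have frequency $0$.
\end{proof}

To construct tilings, we take one or two {\em kinds} of copies of the hexagon. A {\em gluing rule} pairs each side of each kind with a side of equal length, possibly itself, and prescribes how the ends are matched. The next lemma is a form of Poincar\'e's polygon theorem.

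\begin{lemma}\label{glue}
Suppose that, going around any corner according to a gluing rule, we return to the initial corner and side of the initial kind after a total angle of exactly $2\pi$. Then the rule gives a periodic edge-to-edge tiling of the plane, in which the tiles of each kind lie in one orbit.
\end{lemma}

\begin{proof}
Take the disjoint union of all labelled placements of each kind in the plane. Glue each placement, along each side, to the unique placement prescribed by the rule. By the assumption, the result is a flat surface with a local isometry to the plane. The surface is complete, because all the pieces are congruent. So a connected component covers the plane, and therefore maps isometrically onto it. This gives the tiling. Since a tile and the rule determine the component, an isometry taking a labelled tile to another of the same kind is a symmetry. The symmetry group is thus discrete and cocompact, and contains two independent translations.
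\end{proof}

The last two lemmas concern the hexagons in Figure \ref{labels}. In both, $A+B=2\pi$, so the other four angles add up to $2\pi$. The first hexagon is \eqref{rot}, with $(A,C,B,E,D,F)=(0,1,2,3,4,5)$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \n/\p/\q in {0/A/y,1/C/y,2/B/x,3/E/s,4/D/t,5/F/x}
{
\draw (60*\n:1.2) -- (60*\n+60:1.2);
\node at (60*\n:0.92) {\footnotesize $\p$};
\node at (60*\n+30:1.25) {\footnotesize $\q$};
}
\begin{scope}[xshift=4.5cm]
\foreach \n/\p/\q in {0/A/y,1/Q/s,2/Q'/y,3/B/x,4/P'/t,5/P/x}
{
\draw (60*\n:1.2) -- (60*\n+60:1.2);
\node at (60*\n:0.92) {\footnotesize $\p$};
\node at (60*\n+30:1.25) {\footnotesize $\q$};
}
\end{scope}
\end{tikzpicture}
\caption{Schematic pictures. The first has $AC=CB=y$, $BE=FA=x$, $ED=s$, $DF=t$. The second has $AQ=Q'B=y$, $BP'=PA=x$, $QQ'=s$, $P'P=t$.}
\label{labels}
\end{figure}

\begin{lemma}\label{geom1}
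Suppose the first hexagon in Figure \ref{labels} has $s=y$ and $t=x$. Then
\begin{equation}\label{close}
e^{iF}(x-ye^{iD})=(1-e^{-iC})(x-ye^{iB}).
\end{equation}
If also $B=D$, then the hexagon is $N_8$.
\end{lemma}

\begin{proof}
Going counterclockwise, the sides $AC,CB,BE,ED,DF,FA$ have directions
\[
0,\quad \pi-C,\quad -B-C,\quad \pi-B-C-E,\quad F-B,\quad \pi-B.
\]
The six side vectors add up to $0$. Multiplying the sum by $e^{iB}$, and using $C+E=2\pi-D-F$, we get \eqref{close}. If $B=D$, then $e^{iF}=1-e^{-iC}$. So $C=F=\frac13\pi$ or $C=F=\frac53\pi$, and the latter contradicts $C+F<2\pi$.
\end{proof}

\begin{lemma}\label{geom2}
The second hexagon in Figure \ref{labels} is $H_1$ if $Q+Q'=\pi$, and has $s\ne t$ otherwise.
\end{lemma}

\begin{proof}
Let $\omega=Q+Q'-\pi\in(-\pi,\pi)$, and go counterclockwise. The direction of $Q'B$ is that of $AQ$ plus $\pi-\omega$. By $A+B=2\pi$, the direction of $BP'$ is also that of $PA$ plus $\pi-\omega$. So there is an orientation preserving isometry $g$, of angle $-\omega$, that takes $P,A,Q$ to $P',B,Q'$.

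If $\omega=0$, then $g$ is a translation, and $\overrightarrow{QQ'}=\overrightarrow{PP'}$. Thus $s=t$ and $Q'+B+P'=2\pi$, and the hexagon is $H_1$.

If $\omega\ne0$, take the centre of $g$ as the origin, and let $p,q$ be the distances from it to $P,Q$. In the shoelace formula for the area, the terms for $PA,AQ$ cancel those for $BP',Q'B$. What remains is $\frac12(p^2-q^2)\sin\omega$. Hence $p\ne q$, and $s=2q|\sin\frac{\omega}{2}|$ differs from $t=2p|\sin\frac{\omega}{2}|$.
\end{proof}

\section{Proof of Main Theorem}
\label{proof}

Clearly the second statement implies the first. Section \ref{exist} shows that the third implies the second, and Sections \ref{deg2} to \ref{last} show that the first implies the third.

\subsection{Tilings by the Eleven Types}
\label{exist}

Table \ref{rules} gives the gluing rules. Here $ij\sim kl$ means that the side $ij$ is glued to the side $kl$, with $i$ at $k$ and $j$ at $l$. A side that is not mentioned is glued to itself with its ends exchanged. For $N_8$ there are two kinds of tiles, and the second kind has primed labels.

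\begin{table}[htp]
\centering
\begin{tabular}{|c|l|l|}
\hline
type & gluing rule & vertices \\
\hline\hline
$H_1$ & $23\sim05$ & $012,\ 345$ \\
$H_2$ & $12\sim34,\ 23\sim50$ & $013,\ 245$ \\
$H_3$ & $01\sim05,\ 21\sim23,\ 43\sim45$ & $0^3,\ 2^3,\ 4^3,\ 135$ \\
\hline
$N_1$ & $50\sim21$ & $01,\ 2345$ \\
$N_2$ & $50\sim12,\ 01\sim23$ & $02,\ 1345$ \\
$N_3$ & $50\sim23,\ 01\sim34$ & $03,\ 1245$ \\
$N_4$ & $01\sim21,\ 05\sim23,\ 34\sim34,\ 45\sim45$ & $02,\ 1^3,\ 4^6,\ 3^25^2$ \\
$N_5$ & same as $N_4$ & $02,\ 1^4,\ 4^4,\ 3^25^2$ \\
$N_6$ & $01\sim21,\ 05\sim23,\ 43\sim45$ & $02,\ 1^3,\ 4^3,\ 3^35^3$ \\
$N_7$ & same as $N_6$ & $02,\ 1^6,\ 4^3,\ 3^25^2$ \\
$N_8$ & $01\sim2'1',\ 05\sim2'3',\ 0'1'\sim43,\ 0'5'\sim45$ & $02',\ 0'4,\ 11'32,\ 55'4'3'$ \\
\hline
\end{tabular}
\caption{Gluing rules for the eleven types.}
\label{rules}
\end{table}

In each row, the glued sides have equal lengths, and going around the corners gives the listed vertices, each with angle sum $2\pi$. For $N_8$, this uses $[2]+[3]=[4]+[3]=\frac43\pi$. Thus Lemma \ref{glue} applies.

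\subsection{Vertices of Degree 2}
\label{deg2}

Until the end of Section \ref{last}, we assume that the hexagon satisfies the first statement and belongs to none of the eleven types. We seek a contradiction in the tiling of Lemma \ref{freq}.

By the theorem of Zhu, Wang and Yan, there is a vertex of degree $2$. Label one of its corners $0$, and let the other be $i$. Then $[0]+[i]=2\pi$, so $i\ne0$. The lengths $|\bar5|,|\bar0|$ equal $|\overline{i-1}|,|\bar{i}|$ in some order. If $i=1,5$, then either order gives $N_1$. If $i=2,3,4$ and the lengths agree in the order written, then we get $N_2$ or $N_3$. Therefore
\begin{equation}\label{match}
i\in\{2,3,4\},\qquad |\overline{i-1}|=|\bar0|\ne|\bar5|=|\bar{i}|.
\end{equation}

Suppose two different pairs of labels occur at vertices of degree $2$. The pairs cannot be disjoint, since the angle sum of the hexagon is $4\pi$. Label their common corner $0$. Then \eqref{match} holds for two values of $i$. It cannot hold for consecutive values, so it holds for $i=2$ and $i=4$. Then $[2]=[4]$, and the hexagon is $N_8$ by Lemma \ref{geom1}.

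So the hexagon is one of the two in Figure \ref{labels}, with $x\ne y$, and every vertex of degree $2$ is $AB$. Let $\tau\in(0,1]$ be the frequency of $AB$. {\em From now on, $\av{\ }$ is taken only over the vertices of degree $\ge3$.} Then
\begin{equation}\label{budget}
\av{1}=2-\tau,\qquad \av{\deg-3}=\tau.
\end{equation}

\subsection{Opposite Corners}

Consider the second hexagon in Figure \ref{labels}. By Lemma \ref{geom2}, we have $s\ne t$ and $Q+Q'\ne\pi$. By the symmetry of the notation, we may assume $Q+Q'>\pi>P+P'$.

A vertex $AB$ has two edges. At the far end of one we have two adjacent corners $P,P'$, which we call a $P$-pair. Its outer sides have lengths $t,t$. At the far end of the other we have a $Q$-pair $Q,Q'$, with outer sides $s,s$. Each kind of pair has frequency $\tau$. Different pairs have no common corner, so a vertex has at most one $Q$-pair.

Suppose $s=y$. Then $t\ne y$, and Lemma \ref{parity} applies. So every $P,P',Q,Q'$ belongs to a pair, and every vertex other than $AB$ consists of pairs. By $s\ne t$, a vertex containing a $Q$-pair consists of $Q$-pairs only. This contradicts $\pi<Q+Q'<2\pi$.

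Suppose $s\ne y$. If a $Q$-pair is at a vertex of degree $3$, then the third corner has angle $P+P'$ and two sides of length $s$. The sides exclude $A,B,Q,Q'$, and the angle excludes $P,P'$. So every $Q$-pair is at a vertex of degree $\ge4$. By \eqref{budget}, these vertices have degree exactly $4$, and all the other vertices have degree $\le3$.

If a $P$-pair is at a vertex of degree $3$, then the third corner has angle $Q+Q'>\pi$ and two equal sides. The angle excludes $P,P',Q,Q'$, and the sides exclude $A,B$. So a $P$-pair forms a vertex of degree $4$ together with a $Q$-pair. This gives $s=t$, a contradiction.

\subsection{Corners at Distance Two}

It remains to consider the first hexagon in Figure \ref{labels}. We have
\[
A+B=2\pi,\qquad C+D+J=2\pi,\quad\text{where } J=E+F.
\]
The notation is symmetric under the simultaneous exchange $A\leftrightarrow B$, $E\leftrightarrow F$, $s\leftrightarrow t$. We do not specify which of $A,B$ is reflex.

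The two edges at a vertex $AB$ have lengths $x$ and $y$. At the far end of the first, the corners $E,F$ meet along $EB$ and $FA$. We call this a {\em joint}. At the far end of the second, two corners $C$ meet along $CA$ and $CB$. We call this a {\em link}. Conversely, every joint and every link comes from a vertex $AB$. So if $j$ and $m$ are the numbers of joints and links at a vertex, then $\av{j}=\av{m}=\tau$.

A {\em hub} is a vertex $C^n$ at which all $n\ge3$ edges are links. At any other vertex of degree $\ge3$, we merge the corners across the joints and links, and call the resulting pieces {\em blocks}. A block is a joint $J$, a {\em fan} of $k\ge1$ corners $C$ with $k-1$ links, or a single corner $A,B,D,E,F$. We call $E$ or $F$ {\em free} if it is not in a joint. The outer sides of the blocks are as follows.
\[
\begin{array}{c|ccccc}
\text{block} & A,B & \text{fan} & D,J & E & F \\
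\hline
\text{sides} & x,y & y,y & s,t & x,s & x,t
\end{array}
\]
Parity holds for blocks just as for corners.

Let $b$ be the number of blocks at a vertex, with $b=0$ at a hub. We have $b\ne1$, because $J<2\pi$, and the two outer sides of a fan are $CA$ and $CB$, which form a link if they meet. Since $\deg=b+j+m$, we get from \eqref{budget} that
\begin{equation}\label{uw}
\av{u}=\av{w}=0,\qquad\text{where } u=b-3+\tfrac12(j+m),\quad w=b-3+m.
\end{equation}

\medskip
\noindent{\em Case $J=\pi$}
\medskip

Here $C+D=\pi$. Since the hexagon is not $N_4$ or $N_5$, we have $C\ne\frac23\pi,\frac12\pi$. We compute $u$ at all the vertices.
\begin{itemize}
\item A hub $C^n$ has $n\ge5$ and $u=\frac12n-3$.
\item A vertex of two joints has $u=0$.
\item Any other vertex with $b=2$ has $u>0$. Indeed, if one block is a joint, then the other has angle $\pi$, and is a fan with $k\ge3$. If there is no joint, then one block is a fan, and the other has sides $y,y$ and is a fan or $D$. For two fans, the degree is $\ge5$, so $m\ge3$. For a fan and $D$, we have $(k-1)C=\pi$, so again $m\ge3$.
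\item A vertex with $b\ge3$ has $u\ge\frac12(j+m)$.
\end{itemize}
We also note that, if two joints form a vertex, then each of their outer sides leads to two adjacent corners $D$. So if the $E$ and $F$ of a tile are both at such vertices, then its $D$ has a corner $D$ on each side.

Suppose there is no hub $C^5$. Then $u\ge0$, and so $u=0$ everywhere. Thus all links are at hubs $C^6$, and all joints are at vertices of two joints. Since $\tau>0$, there is a hub, and $C=\frac13\pi$, $D=\frac23\pi$. The $E$ and $F$ of a tile at the hub are in joints, so its $D$ is at a vertex $D^3$. By parity, $s=t$. The hexagon is $N_7$.

Suppose there are hubs $C^5$, of frequency $z>0$. Each has $u=-\frac12$. We have $D=\frac35\pi$, and $\pi$ is not a multiple of $C$. The five tiles at a hub have five joints, alternating with five corners $D$. A vertex that contains a joint, and does not consist of two joints, has $b\ge3$. So it can pay $\frac12$ out of its $u$ for each of its joints. A vertex with three corners $D$ has the remaining angle $\frac15\pi$. So it has no joint and $u\ge1$, and can pay $\frac13$ for each $D$.

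If at least two of the five joints are paid for, then the hub collects at least $1$. Otherwise four of the joints are at vertices of two joints. Then three of the five corners $D$ have a $D$ on each side, and the hub again collects at least $1$. Therefore $\av{u}\ge z-\frac12z>0$, a contradiction.

\medskip

From now on $J\ne\pi$, and we use $w$. A hub $C^n$ has $w=n-3\ge0$. So $w<0$ only if $b=2$ and $m=0$. The two blocks are not both joints, and not both single corners. Hence such a vertex consists of a joint and a corner $X$, of angle $C+D$ and with sides $s,t$. We call it {\em negative}. It has $w=-1$, and $X\ne C,D$. We also record the following consequence of the definition of $w$.
\begin{itemize}
\item[($*$)] A vertex with $w=0$ has $b=3$ and no link, or is a hub $C^3$, or consists of a fan $C^2$ and one block with sides $y,y$ and no link.
\end{itemize}

\medskip
\noindent{\em Case $J\ne\pi$, $\tau=1$}
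\medskip

Every $A$ and $B$ is at a vertex $AB$. So every $C$ is at a hub, which gives $C\le\frac23\pi$, and every $E$ and $F$ is in a joint. The remaining vertices consist of the blocks $D$ and $J$, each of frequency $1$. Call these two blocks $M$ and $S$, with $M\ge S$. Then $\frac43\pi\le M+S<2\pi$, and $M\ne\pi$.

One of the remaining vertices has at least as many $M$ as $S$. It cannot be $M$, $MS$ or $M^2$, so it contains $M^2S$ or $M^3$. Therefore
\[
2\pi\ge2M+S\ge\tfrac32(M+S)\ge2\pi.
\]
Thus $C=D=J=\frac23\pi$, and the vertex has three blocks with sides $s,t$. By parity, $s=t$. The hexagon is $N_6$.

\medskip

From now on $\tau<1$. By Lemma \ref{parity}, one of $s,t$ equals $y$, and by symmetry we may assume $s=y$. Then we have
\begin{equation}\label{rein}
A+C+E\ne2\pi,\qquad D+F+A\ne2\pi.
\end{equation}
Otherwise the hexagon would be $H_2$ with the labels $0,\dots,5$ at $A,C,B,E,D,F$, or $H_1$ with the labels at $D,F,A,C,B,E$.

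\medskip
\noindent{\em Case $J\ne\pi$, $\tau<1$, $s=t=y$}
\medskip

By symmetry we may assume $A>\pi$. The blocks with sides $y,y$ and no link are $C,D,J$. So there is no negative vertex, and $w=0$ everywhere. Write
\[
C=\tfrac23\pi+\gamma,\quad D=\tfrac23\pi+\delta,\quad J=\tfrac23\pi+\varepsilon,\qquad \gamma+\delta+\varepsilon=0.
\]
Applying ($*$) to a vertex with a link, we get
\begin{equation}\label{link}
\gamma=0,\quad\text{or}\quad 2\gamma+\delta=0,\quad\text{or}\quad 2\gamma+\varepsilon=0.
\end{equation}
If $\varepsilon=0$, then this gives $\gamma=\delta=0$, and the hexagon is $N_6$. So $\varepsilon\ne0$.

Consider an edge of length $x$ that does not end at a vertex $AB$. At each end, it separates two blocks among $A,B,E,F$. By ($*$), there is exactly one more block, which is $C$, $D$ or $J$. If the two blocks are $AE$, $BF$, $AF$ or $BE$, then the third is $J$. Indeed, the eight triples formed with $C$ or $D$ are the two in \eqref{rein}, their images under the symmetry, and the complements of these four.

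If the edge glues $FA$ to $BE$, then its ends are $AE$ and $BF$. Adding $A+E+J=2\pi$ and $B+F+J=2\pi$, we get $\varepsilon=0$. So the edge glues $FA$ to $FA$, or $BE$ to $BE$. Both occur, because $\tau<1$.

Since $A>\pi$, an edge of the first kind has $AF$ at both ends. So $A+F+J=2\pi$, which gives
\[
B=F+J>E,\qquad B+E=2J.
\]
If an edge of the second kind has $BE$ at its ends, then $3J=2\pi$, contrary to $\varepsilon\ne0$. So its ends are $BB$ and $EE$, and $2B+Y=2E+Z=2\pi$ for some $Y,Z\in\{C,D,J\}$. We have $Y\ne Z$, because $B>E$, and $Y+Z=4\pi-4J$. Thus two of $\gamma,\delta,\varepsilon$ add up to $-4\varepsilon$. They cannot be $\gamma,\delta$, whose sum is $-\varepsilon$. Therefore $(\gamma,\delta)=(-5\varepsilon,4\varepsilon)$ or $(4\varepsilon,-5\varepsilon)$. Both contradict \eqref{link}.

\medskip
\noindent{\em Case $J\ne\pi$, $\tau<1$, $s=y\ne t$, no negative vertex}
\medskip

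Again $w=0$ everywhere. The only blocks with sides $y,y$ are the fans, so by ($*$) a vertex with a link is $C^3$. Every block other than a fan or $F$ has exactly one side of length $y$. By parity, a vertex with $b=3$ contains a $C$ or a free $F$.

Hence every vertex of degree $\ge3$ contains a $C$ or a free $F$. These corners have total frequency $1+(1-\tau)$, which equals $\av{1}$ by \eqref{budget}. So every such vertex contains exactly one of them. This contradicts the existence of $C^3$.

\subsection{Negative Vertices}
\label{last}

In the remaining case, $s=y\ne t$, and there is a negative vertex $JX$. The corner $X$ is one of $A,B,E,F$, and has sides $y,t$. Therefore $t=x$ and $X\ne F$. Now the fans have sides $y,y$, the block $F$ has sides $x,x$, and all the other blocks have sides $x,y$. We have
\begin{equation}\label{excl}
B\ne D,\qquad B\ne E,\qquad A+E+F\ne2\pi,\qquad B+C+D\ne2\pi.
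\end{equation}
Indeed, $B=D$ gives $N_8$ by Lemma \ref{geom1}, and $B=E$ gives $N_3$. The last two sums are complementary, and equality gives $H_2$ with the labels at $A,F,D,E,B,C$. So either all negative vertices are $JB$, or all are $JE$.

A negative vertex has one edge of length $x$ and one of length $y$ between its two blocks. Fix one of the two lengths. At the far end of the edge of that length, {\em mark} the pair of corners adjacent to the edge. We will see that these corners are blocks by themselves, with sides $x,y$. In particular, different marked pairs are disjoint. Let $r$ be the number of marked pairs at a vertex.

\begin{lemma}\label{mark}
Suppose $w\ge1$ at every vertex with a marked pair, and no vertex consists of just two marked pairs. Then $w=r$ at every vertex of degree $\ge3$ that is not negative. Moreover, a vertex with a link is $C^3$, or consists of one marked pair and a fan $C^2$.
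\end{lemma}

\begin{proof}
At a vertex that is not negative, we have $w\ge r$. This is clear for $r\le1$. For $r=2$ we have $b\ge5$, and for $r\ge3$ we have $w\ge2r-3\ge r$. On the other hand, $\av{r}$ is the frequency of the negative vertices, each of which has $w=-1$. So $\av{w}=0$ forces $w=r$.

Suppose the vertex has a link. If $r=0$, then it is $C^3$ by ($*$). If $r\ge1$, then $b\ge2r+1$ and $r=w\ge2r-2+m$. Thus $r=m=1$ and $b=3$.
\end{proof}

\medskip
\noindent{\em Negative vertex $JB$}
\medskip

Here $B=C+D$, and \eqref{close} becomes
\begin{equation}\label{close2}
x(e^{iF}-1+e^{-iC})=ye^{iD}(e^{iF}+1-e^{iC}).
\end{equation}
If $F=C$, then this reads $x(2\cos C-1)=ye^{iD}$. If $F=\pi-C$, then it reads $-x=ye^{iD}(1-2\cos C)$. In both cases $e^{iD}$ is real, which is impossible. So $F\ne C$ and $F\ne\pi-C$.

The edge of length $x$ glues $FD$ to $BE$. So it marks a pair $DE$, with $E$ free and with outer sides $y,y$. We have $D+E<C+D+E<2\pi$, so the vertex of the pair has $b\ge4$, or has $b=3$ and a link. Thus $w\ge1$. Two marked pairs cannot form a vertex, since $D+E=\pi$ means $F=\pi-C$. So Lemma \ref{mark} applies. Also $DEC^2$ is not a vertex, since $F\ne C$. Therefore $C^3$ is a vertex, and $C=\frac23\pi$.

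Put $h=\sin F-\frac{\sqrt3}{2}$. Then \eqref{close2} is
\[
x(\cos F-\tfrac32+ih)=ye^{iD}(\cos F+\tfrac32+ih).
\]
Comparing the arguments, we get
\[
D=\pi-\arctan\frac{h}{\frac32-\cos F}-\arctan\frac{h}{\frac32+\cos F}.
\]
If $h>0$, then $\frac13\pi<F<\frac23\pi$, and both denominators exceed $1$. So $D>\pi-2h>\pi-(F-\frac13\pi)$, which contradicts $C+D+F<2\pi$. Therefore $h\le0$, and $D>\pi$. Then $B=C+D>\pi$ as well.

The reflex corners now have frequency $2$, the same as the frequency of all the vertices. A vertex has at most one reflex corner, so every vertex has exactly one. This contradicts the existence of $C^3$.

\medskip
\noindent{\em Negative vertex $JE$}
\medskip

Here $E=C+D$ and $2E+F=2\pi$. We use both markings.

The edge of length $y$ glues $ED$ to $ED$, and marks a pair $DD$ with outer sides $x,x$. The vertex of this pair has $b\ge3$, because $D\ne\pi$. If $b=3$, then the third block is $F$, and $2D+F=2\pi$ gives $D=E$, which is false. So $b\ge4$ and $w\ge1$.

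The edge of length $x$ glues $FD$ to $EB$, and marks a pair $DB$ with outer sides $y,y$. The vertex of this pair has $b\ge3$, because the only vertex of degree $2$ is $AB$. It is not $BCD$, by \eqref{excl}. So again $w\ge1$.

Suppose a vertex consists of two marked pairs $DD$. Then $D=\frac12\pi$. By $B\ne D$, no vertex consists of two marked pairs $DB$. So Lemma \ref{mark} applies to the marking by $DB$. But the vertex $D^4$ has $w=1$ and no pair $DB$, a contradiction.

Therefore Lemma \ref{mark} applies to the marking by $DD$, and we let $r$ refer to this marking. A vertex with a marked $DD$ has $b\ge4$, so a vertex with a link is $C^3$. Then $C=\frac23\pi$. By $E=\frac23\pi+D<\pi$, we get $D<\frac13\pi$. Taking absolute values in \eqref{close}, we get
\[
|x-ye^{iD}|=\sqrt3\,|x-ye^{iB}|.
\]
Hence $\cos B>\cos D$, which means $B<D$ or $B>2\pi-D$.

Now consider a vertex with a marked pair $DB$. It has $B+D<2\pi$, so $B<D<\frac13\pi$. It also has $r=w\ge1$ and $b\ge2r+1$. By $w\ge b-3$, either $r=2$ and $b=5$, or $r=1$, $b=4$ and $m=0$. In the first case, the vertex is $BD^4$, and its angle sum is less than $2\pi$. In the second case, it consists of $B,D,D$ and a block of angle $2\pi-B-2D>\pi$. Since $B,C,D,E,F<\pi$, this block is $A$ or $J$. But $A+B+2D>2\pi$, and $J+B+2D=\frac43\pi+B+D<2\pi$.

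This contradiction completes the proof of the main theorem.

\subsection{Tilings That Are Not Assumed Edge-to-Edge}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose the hexagon tiles the plane. If only two tiles meet at a vertex, then two angles add up to $2\pi$. So if there are no such angles, as for a convex hexagon, then the theorem of Zhu, Wang and Yan shows that it is a Reinhardt hexagon.

Suppose the hexagon has at least two reflex angles. Let $\Delta_R$ contain $n$ tiles, $v$ full vertices and $v'$ half vertices. Adding up the angles, we get $2v+v'=4n+O(R)$. Every reflex corner is at a full vertex, and no two are at the same vertex. So $v\ge2n$, and $v'=O(R)$. For any fixed radius, $\Delta_R$ contains on the order of $R^2$ disjoint disks of that radius. For large $R$, one of them has no half vertex. Then the main theorem applies.

Suppose the hexagon is equilateral. If two angles add up to $2\pi$, then it is $N_1$, $N_2$ or $N_3$. If not, and it tiles the plane, then it is a Reinhardt hexagon, and three of its angles add up to $2\pi$. Conversely, up to relabelling, three such angles are at $0,1,2$, or $0,1,3$, or $0,2,4$. The first two give $H_1$ and $H_2$. For the third, apply Lemma \ref{glue} to the rule $01\sim43$, $12\sim54$, $23\sim05$, whose vertices are $024$ and $135$.
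\end{proof}

\begin{proof}[Proof of Theorem \ref{aniso}]
In the notation of Figure \ref{labels}, the angles are
\[
A=2\pi-B,\quad D=B,\quad E=\tfrac43\pi-B,\quad C=F=\tfrac13\pi.
\]
Since $B/\pi$ is irrational, every full or half vertex has as many corners $B,D$ as corners $A,E$. So a vertex containing $A$ is $AB$ or $AD$, and a vertex containing $E$ is full and has exactly one $E$. These are two full vertices per tile, and they account for the whole angle $4\pi$. In an isohedral tiling, every vertex that occurs has positive frequency. So there are no other vertices. In particular, the tiling is edge-to-edge, and $C^6,F^6$ are not vertices.

The cyclic sequence of lengths $y,y,x,y,x,x$ has no symmetry, so the symmetries of the tiling preserve the labels. Hence all the $A$ are at vertices $AB$, or all are at vertices $AD$. In the first case, the side $CA$ of every tile is glued to the side $CB$ of another, with $C$ at $C$. Repeating this, we get a vertex $C^6$. In the second case, the sides $FA$ and $FD$ give a vertex $F^6$ in the same way. Both are contradictions.
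\end{proof}

Such hexagons exist. For $C=F=\frac13\pi$ and $D=B$, the equality \eqref{close} holds for all $x,y,B$. So the hexagon in Figure \ref{N8} may be perturbed to make $B/\pi$ irrational.

\section{Comments}
\label{comment}

None of the eleven types can be omitted. This is well known for $H_1,H_2,H_3$ among convex hexagons, and it follows from Theorem \ref{aniso} for $N_8$. A hexagon of type $N_1,\dots,N_7$ is obtained by slightly bending one or two sides of a convex quadrilateral. For generic choices, the only equal sides, and the only two angles with sum $2\pi$, are those in the definition. Their positions, together with the values of $[1]$ and $[4]$, exclude all the other types, except possibly $H_1$ for $N_3,\dots,N_7$. For $N_3$, we exclude $H_1$ by choosing the two bent sides not to be parallel. For $N_4,\dots,N_7$, the equal opposite sides are $\bar2,\bar5$, and $[0]+[1]+[2]>2\pi$.

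The exception in Theorem \ref{free} is necessary. Remove a $p'\times q'$ rectangle from a corner of a $p\times q$ rectangle. As is well known, the resulting L-shaped hexagon tiles the plane by translations. Placing each copy in the notch of the previous one gives a strip bounded by two staircases with steps $p-p'$ and $q-q'$, and such strips fit together. In general, the six sides have distinct lengths, so the hexagon belongs to none of the eleven types.

By our results, a hexagon that tiles the plane and is outside the list has exactly one reflex angle, and another angle adds up with it to $2\pi$. In each of its tilings, every sufficiently large disk contains a half vertex. In particular, an aperiodic hexagon, if there is one, must have these properties. The classification of these hexagons remains open.

\end{document}
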